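# Separable complementation in kernels of quotient maps and in complemented subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<p\le 1$. We prove that the kernel of every quotient map from $\ell_p(\Gamma)$ onto a space with the separable complementation property (SCP) has the SCP. Cabello Sánchez, Castillo and Moreno had shown, for quotients of density $\aleph_1$, that the kernel is complemented in a space with the SCP. We show that this latter property is strictly weaker in general: the SCP does not pass to complemented subspaces. We also prove that the kernel of a quotient map $\ell_p(\Gamma)\to\ell_\infty$ fails the SCP, which answers questions of Plichko and Yost.

## 1. Introduction

Throughout, $0<p\le1$, scalars are real, subspaces are closed, and operators are bounded and linear. A *quotient map* is a surjective operator. An operator *fixes* a set if it is the identity on that set. A $p$-Banach space $X$ has

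* the *separable complementation property* (SCP) if every separable subspace is fixed by a projection on $X$ with separable range;
* the *separable extension property* (SEP), in the sense of [FJP, Remark 3.3], if every separable subspace is fixed by an operator $X\to X$ with separable range.

The SCP implies the SEP, and the SEP passes to complemented subspaces. See [PY1] for a survey of the SCP.

### Previous results

The best result on kernels known to me is the following.

**Theorem** (Cabello Sánchez, Castillo and Moreno [CCM, Theorem 5.1]). *If $X$ is a $p$-Banach space with the SCP and density character $\aleph_1$, then the kernel of any quotient map $\ell_p(\Gamma)\to X$ is a complemented subspace of a space with the SCP. In particular, it has the SEP.*

Figiel, Johnson and Pełczyński [FJP] found a subspace of $\ell_1^{**}$ without the SCP. They also proved that complemented subspaces of weakly sequentially complete Banach lattices have the SCP, and asked whether the SCP always passes to complemented subspaces [FJP, Problem 6.4]. Plichko and Yost [PY2] asked whether $\ell_1(\Gamma)$ has a subspace without the SCP, and specifically about the kernel of a quotient map onto $\ell_\infty$. These questions are recorded as open in [CCM], and I know of no later solution.

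### New results

Our first theorem removes the density restriction and strengthens the conclusion.

**Theorem A.** *Let $Q:\ell_p(\Gamma)\to X$ be a quotient map onto a $p$-Banach space of any density. If $X$ has the SCP, then $\ker Q$ has the SCP. If $X$ has the SEP, then $\ker Q$ has the SEP.*

The hypothesis cannot be dropped. Fix infinite sets $N_\alpha\subset\mathbb N$, $\alpha<\omega_1$, with pairwise finite intersections. Let $W\subset\ell_\infty$ be the closed span of $c_0$ and the vectors $w_\alpha=1_{N_\alpha}$ (cf. [JL]). It is a closed subalgebra, hence an $\mathcal L_\infty$-space, and it has density $\aleph_1$. The quotient $W/c_0$ is isometric to $c_0(\omega_1)$, with unit vectors $[w_\alpha]$.

**Theorem B.** *Let $X$ be a Banach space containing an isomorphic copy of $W$. The kernel of every quotient map $\ell_1(\Gamma)\to X$ fails the SEP. If $X$ is also an $\mathcal L_\infty$-space, the same holds for quotient maps $\ell_p(\Gamma)\to X$, $0<p<1$.*

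*In particular, for every $0<p\le 1$, the kernel of any quotient map $\ell_p(\Gamma)\to\ell_\infty$ fails the SEP, and $\ell_p(\omega_1)$ has a subspace without the SEP.*

Next we consider the converse of Theorem A.

**Theorem C.** *(i) Let $X$ be a Banach space with injective dual, for example an $\mathcal L_1$-space, and let $Q:\ell_1(\Gamma)\to X$ be a quotient map. Then $\ker Q$ has the SEP if and only if $X$ does.*

*(ii) There is a quotient map $\ell_1(\omega_1)\to X$ whose kernel is isomorphic to $\ell_1(\omega_1)$, although $X$ fails the SEP.*

Finally, the conclusion of the theorem from [CCM] is equivalent to the SEP, and the SEP is strictly weaker than the SCP.

**Theorem D.** *(i) A $p$-Banach space has the SEP if and only if it is a complemented subspace of a $p$-Banach space with the SCP.*

*(ii) There is a Banach space $\mathfrak X$ of density $\aleph_1$ that fails the SCP, although each of its separable subspaces is fixed by a contraction with separable range. It is $1$-complemented in a Banach space of density $\aleph_1$ with the SCP.*

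Theorem A solves Problems 4 and 5 of [CCM], and Theorem B solves Problems 1 and 2. Theorem D solves Problems 6 and 7 and answers [FJP, Problem 6.4] negatively. All results are in ZFC.

### Tools

We freely use the following standard facts:

* the open mapping theorem and the lifting property of $\ell_p(\Gamma)$ among $p$-Banach spaces;
* every $p$-Banach space of density at most $|\Gamma|$ is a quotient of $\ell_p(\Gamma)$;
* the $\Delta$-system lemma and the weak sequential completeness of $\ell_1(\Gamma)$;
* the $1$-injectivity of $\ell_\infty$ and of $L_\infty(\mu)$ for finite $\mu$;
* Sobczyk's theorem: $c_0$ is $2$-complemented in every separable Banach superspace.

Theorem B for $p<1$ and Theorem C also use the following published results.

* **[KR, §6].** If $L$ is a one-dimensional subspace of a quasi-Banach space $Z$ and $Z/L$ is isomorphic to an $\mathcal L_\infty$-space, then $L$ is complemented in $Z$.
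* **[HM, Proposition 3.4].** Every separable subspace of a Banach space $X$ lies in a separable subspace $E$ such that $E^\perp$ is complemented in $X^*$.
* **[B].** The space $\ell_1$ has an uncomplemented subspace isomorphic to $\ell_1$.

## 2. Proof of Theorem A

We first construct a projection on $\ker Q\oplus\ell_p$. The following lemma then absorbs the extra summand without moving the given separable subspace.

**Lemma 2.1.** *Let $K$ be a nonseparable subspace of $\ell_p(\Gamma)$ and let $E\subset K$ be separable. There is a surjective isomorphism $\Theta:K\to K\oplus\ell_p$ with $\Theta x=(x,0)$ for all $x\in E$.*

*Proof.* Choose a countable set $A$ with $E\subset\ell_p(A)$. Since $K$ is nonseparable, for uncountably many $\gamma\notin A$ there is $x_\gamma\in K$ with $x_\gamma(\gamma)=1$. Choose finite sets $F_\gamma\ni\gamma$ with $\|x_\gamma1_{\Gamma\setminus F_\gamma}\|^p\le 1/2$.

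Passing to an uncountable subfamily, we may assume that the $x_\gamma$ are uniformly bounded and that the $F_\gamma$ form a $\Delta$-system. Discard the finitely many indices in its root. Then $\gamma'\notin F_\gamma$ whenever $\gamma\neq\gamma'$. Take distinct indices $\gamma_1,\gamma_2,\dots$ and define
$$j:\ell_p\to K,\quad je_n=x_{\gamma_n};\qquad r_0:K\to\ell_p,\quad r_0x=(x(\gamma_n))_n .$$
We have $\|(r_0j-\mathrm{Id})e_n\|^p\le1/2$ for every $n$, so $\|r_0j-\mathrm{Id}\|^p\le1/2$. Thus $r_0j$ is invertible by the Neumann series.

The operator $r=(r_0j)^{-1}r_0$ satisfies $rj=\mathrm{Id}$ and $r|_E=0$. Hence $K=\ker r\oplus j(\ell_p)$ with $E\subset\ker r$. Let $\Theta x=(x,0)$ on $\ker r$, and let $\Theta$ map $j(\ell_p)$ isomorphically onto $j(\ell_p)\oplus\ell_p$. ∎

*Proof of Theorem A.* Put $K=\ker Q$. We may assume that $K$ is nonseparable. Let $E\subset K$ be separable, and choose a countable $A$ with $E\subset\ell_p(A)$. Let $T$ be an operator on $X$ with separable range that fixes $Q(\ell_p(A))$.

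Take a quotient map $\rho:\ell_p\to\overline{TX}$ and an operator $\tilde\rho:\ell_p\to\ell_p(\Gamma)$ with $Q\tilde\rho=\rho$. Choose a countably infinite $B\supset A$ with $\tilde\rho(\ell_p)\subset\ell_p(B)$, and a bounded family $(z_\gamma)_{\gamma\notin A}$ in $\ell_p$ with $\rho z_\gamma=TQe_\gamma$. Define an operator $R$ on $\ell_p(\Gamma)$ by
$$Re_\gamma=e_\gamma\quad(\gamma\in A),\qquad Re_\gamma=\tilde\rho z_\gamma\quad(\gamma\notin A).$$
Its range lies in $\ell_p(B)$, it fixes $E$, and $QR=TQ$. In particular $R(K)\subset K$. The operator $R|_K$ proves the assertion about the SEP.

If $X$ has the SCP, take $T$ to be a projection. Then $Q(R-R^2)=(T-T^2)Q=0$, so
$$(R-R^2)(\ell_p(\Gamma))\subset K. \tag{1}$$
Define $J:\ell_p(B)\to\ell_p(\Gamma)\oplus\ell_p(B)$ and $L:\ell_p(\Gamma)\oplus\ell_p(B)\to\ell_p(B)$ by
$$Jz=(Rz,\ z-Rz),\qquad L(x,z)=R(3\,\mathrm{Id}-2R)x+(\mathrm{Id}-R)(\mathrm{Id}+2R)z .$$
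The polynomial identity $t^2(3-2t)+(1-t)^2(1+2t)=1$ gives $LJ=\mathrm{Id}$. So $\Pi=JL$ is a projection with separable range. The first coordinate of $\Pi(x,z)$ is
$$R^2(3\,\mathrm{Id}-2R)x+(R-R^2)(\mathrm{Id}+2R)z .$$
By (1), this belongs to $K$ whenever $x\in K$. Therefore $\Pi$ restricts to a projection on $K\oplus\ell_p(B)$.

For $x\in E$ we have $Rx=x$, and hence $\Pi(x,0)=(x,0)$. Identify $\ell_p(B)$ with $\ell_p$ and take $\Theta$ from Lemma 2.1. Then $\Theta^{-1}\Pi\Theta$ is a projection on $K$ with separable range that fixes $E$. ∎

## 3. Proof of Theorem B

We combine Lindenstrauss's lifting argument [L], Sobczyk's theorem, and a nontrivial twisted sum of $c_0$ and $L_1(\{\pm1\}^{\omega_1})$ (cf. [CGPY]). These ingredients were used in [CCM, Proposition 3.2] to show that a different kernel is not an $\ell_1$-sum of separable spaces. The additional step here is the following.

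**Proposition 3.1.** *Let $Q:\ell_1(\Gamma)\to X$ be a quotient map whose kernel $K$ has the SEP. Let $E$ be a separable subspace of a Banach space $Z$ such that $(Z/E)^*$ is injective. Then every operator $u:Z\to X$ agrees on $E$ with an operator $v:Z\to X$ of separable range.*

*Proof.* Choose quotient maps $a:\ell_1\to E$ and $b:\ell_1(\Delta)\to Z/E$, and put $H=\ker b$.

We first note that every operator $D_0:H\to\ell_1(B)$, for any set $B$, extends to $\ell_1(\Delta)$. Indeed, $H^\perp\simeq(Z/E)^*$ is injective, hence complemented in $\ell_1(\Delta)^*$. So the restriction map $\ell_1(\Delta)^*\to H^*$ has a bounded linear right inverse $\kappa$. An extension $D_1:\ell_1(\Delta)\to \ell_1(B)=c_0(B)^*$ is given by
$$\langle D_1y,c\rangle=\langle\kappa D_0^*c,y\rangle\qquad(c\in c_0(B)).$$

Lift $b$ to $\tilde b:\ell_1(\Delta)\to Z$. Then
$$\rho:\ell_1\oplus\ell_1(\Delta)\to Z,\qquad \rho(x,y)=ax+\tilde by,$$
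is a quotient map. Put $M=\ker\rho$. The coordinate map $\pi(x,y)=y$ sends $M$ onto $H$, and the kernel of $\pi|_M$ is the separable space $M_0=\ker a\oplus0$.

Choose $U:\ell_1\oplus\ell_1(\Delta)\to\ell_1(\Gamma)$ with $QU=u\rho$. Then $U(M)\subset K$. Let $T:K\to K$ have separable range and fix $U(M_0)$. Choose a countable $B\subset\Gamma$ such that $\ell_1(B)$ contains both $T(K)$ and $U(\ell_1\oplus0)$. Let $P_B$ be the coordinate projection onto $\ell_1(B)$.

The operator $TU-P_BU:M\to\ell_1(B)$ vanishes on $M_0$. It therefore equals $D_0\pi|_M$ for an operator $D_0:H\to\ell_1(B)$. Extend $D_0$ to $D_1$ as above and put
$$U'=P_BU+D_1\pi:\ \ell_1\oplus\ell_1(\Delta)\to\ell_1(B).$$
On $M$ we have $U'=TU$, so $QU'$ vanishes on $M$. Hence $QU'=v\rho$ for an operator $v:Z\to X$, whose range lies in $Q(\ell_1(B))$ and so is separable. On $\ell_1\oplus0$ we have $U'=U$. Thus $va=ua$, that is, $v|_E=u|_E$. ∎

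*Proof of Theorem B for $p=1$.* After renorming, we may assume $W\subset X$. Let $\mu$ be the product probability on $\{\pm1\}^{\omega_1}$, with coordinate functions $r_\alpha$. By Bessel's inequality and the density of $L_2(\mu)$ in $L_1(\mu)$, the formula
$$\theta f=\sum_{\alpha<\omega_1}\Big(\int fr_\alpha\,d\mu\Big)[w_\alpha]$$
defines a contraction $\theta:L_1(\mu)\to W/c_0$. Put
$$Z=\{(w,f)\in W\oplus L_1(\mu):[w]=\theta f\},\qquad E=c_0\oplus0,\qquad u(w,f)=w.$$
The second coordinate map identifies $Z/E$ with $L_1(\mu)$, whose dual is injective.

Suppose that the kernel has the SEP. Take $v$ from Proposition 3.1 and compose it with a Sobczyk projection from $\overline{vZ}$ onto $c_0$. This gives $v':Z\to c_0$ that agrees with $u$ on $E$. So $u-v'$ induces an operator $\tilde\theta:L_1(\mu)\to W\subset\ell_\infty$ with $[\tilde\theta f]=\theta f$ for all $f$.

Each of the countably many coordinates of $\tilde\theta$ is given by a function in $L_\infty(\mu)\subset L_2(\mu)$. Such a function is orthogonal to all but countably many $r_\alpha$. Hence $\tilde\theta r_\alpha=0$ for some $\alpha$. This contradicts $\theta r_\alpha=[w_\alpha]\ne0$. ∎

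*Proof of Theorem B for $p<1$.* Let $X$ be an $\mathcal L_\infty$-space and let $Q:\ell_p(\Gamma)\to X$ be a quotient map with kernel $K$. Since $X$ is a Banach space, $Q$ extends to a quotient map $Q_1:\ell_1(\Gamma)\to X$. Let $K_1=\ker Q_1$. It suffices to show that if $K$ has the SEP, then so does $K_1$.

First, $K$ is $\|\cdot\|_1$-dense in $K_1$. Given $x\in K_1$, take finitely supported $x_n\to x$ in $\ell_1(\Gamma)$. Then $Qx_n\to0$, so there are $y_n\in\ell_p(\Gamma)$ with $Qy_n=Qx_n$ and $\|y_n\|_p\to0$. The vectors $x_n-y_n\in K$ converge to $x$ in $\ell_1(\Gamma)$.

Second, every nonzero $f\in K^*$ extends to $\ell_p(\Gamma)$: apply [KR] to the line $K/\ker f$ in $\ell_p(\Gamma)/\ker f$. As $\ell_p(\Gamma)^*=\ell_\infty(\Gamma)$, the functional $f$ is $\|\cdot\|_1$-continuous.

Now let $T$ be an operator on $K$. For each $g\in\ell_\infty(\Gamma)$, the functional $g\circ T$ is $\|\cdot\|_1$-continuous. By the uniform boundedness principle, $T$ is bounded for $\|\cdot\|_1$. It therefore extends to an operator on $K_1$, which has separable range if $T$ does. Every separable subspace of $K_1$ lies in the $\|\cdot\|_1$-closure of a countable subset of $K$, so the SEP passes from $K$ to $K_1$.

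The last assertions of Theorem B follow by taking $X=\ell_\infty$ and $X=W$. ∎

## 4. Proof of Theorem C

For (i), one implication is Theorem A. Conversely, suppose that $\ker Q$ has the SEP. Enlarge a given separable subspace of $X$ to a space $E$ as in [HM]. Then $(X/E)^*=E^\perp$ is complemented in $X^*$, hence injective. Apply Proposition 3.1 with $Z=X$ and $u=\mathrm{Id}$.

For (ii), call a quotient map *metric* if it maps the open unit ball onto the open unit ball. In this section put $V=\ell_1(\omega_1)$. Fix a metric quotient map $q:V\to W$ and a countable $A\subset\omega_1$ such that $q$ restricts to a metric quotient map $\ell_1(A)\to c_0$. Let $Y=\ker q$.

**Lemma 4.1.** *If $S:V\to W$ has separable range and agrees with $q$ on $\ell_1(A)$, then $\|S|_Y\|\ge1/4$.*

*Proof.* Put $\varepsilon=2\|S|_Y\|$. Let $P:\overline{SV}\to c_0$ be a projection of norm at most $2$. Extend $PS|_Y$ to $S':V\to\ell_\infty$ with $\|S'\|\le\varepsilon$. Then $PS-S'=Rq$ for an operator $R:W\to\ell_\infty$. The choice of $q$ gives
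$$\|(R-\mathrm{Id})|_{c_0}\|\le\varepsilon,\qquad \operatorname{dist}(Rw,c_0)\le\varepsilon\|w\|\quad(w\in W).$$
Extend $(R-\mathrm{Id})|_{c_0}$ to $R':W\to\ell_\infty$ with $\|R'\|\le\varepsilon$. The operator $R-\mathrm{Id}-R'$ factors through $W/c_0=c_0(\omega_1)$. Each of its coordinates vanishes on all but countably many $w_\alpha$, so the operator vanishes on some $w_\alpha$. For this $\alpha$,
$$1=\operatorname{dist}(w_\alpha,c_0)\le\|w_\alpha-Rw_\alpha\|+\operatorname{dist}(Rw_\alpha,c_0)\le2\varepsilon.\qquad∎$$

*Proof of Theorem C(ii).* By [B], let $F\subset\ell_1$ be uncomplemented and isomorphic to $\ell_1$. Write $\hat\otimes$ for the projective tensor product. For every $\varepsilon>0$ there are finitely many $f_l\in F$ and $f_l^*\in F^*$ with
$$\sum_lf_l^*(f_l)=1,\qquad\Big\|\sum_lf_l^*\otimes f_l\Big\|_{F^*\hat\otimes\ell_1}<\varepsilon. \tag{2}$$
Otherwise the trace on $F^*\otimes F$ would extend, by Hahn–Banach, to a bounded functional on $F^*\hat\otimes\ell_1$. This functional would give an operator $\ell_1\to F^{**}$ extending the canonical embedding of $F$. Since $F$ is complemented in $F^{**}$, it would then be complemented in $\ell_1$.

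Fix a metric quotient map $d:V\to Y$. Note that $V\hat\otimes F=\ell_1(\omega_1,F)$ is a subspace of $V\hat\otimes\ell_1=\ell_1(\omega_1,\ell_1)$. Put
$$G=(V\hat\otimes F)\oplus_1(V\hat\otimes\ell_1),\qquad K=\{((d\otimes\mathrm{Id})z,-z):z\in V\hat\otimes F\},\qquad X=G/K.$$
Both $G$ and $K$ are isomorphic to $\ell_1(\omega_1)$. Write $[a,b]$ for the class of $(a,b)$ in $X$. Since $qd=0$, the formula $\pi[a,b]=(q\otimes\mathrm{Id})a$ defines a contraction $\pi:X\to W\hat\otimes F$.

Suppose that $X$ has the SEP. Let $T$ have separable range and fix all vectors $[v\otimes f,0]$ with $v\in\ell_1(A)$ and $f\in F$. Choose (2) with $\varepsilon\|T\|<1/4$, and define
$$S:V\to W,\qquad Sv=\sum_l(\mathrm{Id}\otimes f_l^*)\,\pi T[v\otimes f_l,0].$$
This operator has separable range and equals $q$ on $\ell_1(A)$.

For $z\in V$ and $f\in F$ we have $[dz\otimes f,0]=[0,z\otimes f]$. The bilinear map
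$$F^*\times\ell_1\to W,\qquad(f^*,g)\mapsto(\mathrm{Id}\otimes f^*)\,\pi T[0,z\otimes g],$$
has norm at most $\|T\|\|z\|$. By (2), $\|Sdz\|\le\varepsilon\|T\|\|z\|$. Hence $\|S|_Y\|<1/4$, contrary to Lemma 4.1. ∎

## 5. Proof of Theorem D(i)

Complemented subspaces of spaces with the SCP have the SEP. Conversely, let $X$ have the SEP. Choose a family $(F_i)_{i\in I}$ of separable subspaces, with repetitions allowed, such that each separable subspace of $X$ lies in $F_i$ for uncountably many $i$. Let $U$ be the $\ell_p$-sum of the $F_i$. We show that $X\oplus_pU$ has the SCP.

A separable subspace of $X\oplus U$ lies in $E\oplus U_A$, where $E\subset X$ is separable and $U_A$ is the sum over a countable set $A\subset I$. Let $T$ be an operator on $X$ with separable range that fixes $E$. Choose $i\notin A$ with $TX\subset F_i$, and define
$$J:F_i\to X\oplus F_i,\quad Jf=(f,f-Tf);\qquad L:X\oplus F_i\to F_i,\quad L(x,f)=Tx+f.$$
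Then $LJ=\mathrm{Id}$, so $JL$ is a projection on $X\oplus F_i$ with separable range. It fixes $E\oplus0$. Extend it by the identity on $U_A$ and by zero on the remaining summands. This is the required projection. ∎

**Remark 5.1.** If $X$ has density $\aleph_1$, we can take $F_\alpha=\overline{\operatorname{span}}\{x_\beta:\beta<\alpha\}$ for $\alpha<\omega_1$, where $\{x_\beta:\beta<\omega_1\}$ is dense in $X$. Then $X\oplus_pU$ also has density $\aleph_1$.

## 6. Proof of Theorem D(ii)

We first construct a family of hyperplanes in $\ell_1(\omega_1)$. They are invariant under many operators with separable range, but under no nonzero projection with separable range. We then build a space $\mathfrak X$ such that every operator on $\mathfrak X$ induces an operator on $\ell_1(\omega_1)$ preserving these hyperplanes.

The second step uses variation norms in the style of James [J]. Earlier uses of James-type spaces to control the operators induced on $X^{**}/X$ include [R] and [GST]. Ladder systems, which appear in the first step, were used to study the SCP in [FKK].

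### 6.1. The hyperplanes

**Proposition 6.1.** *There are a space $V=\ell_1(\Omega)$ with $|\Omega|=\aleph_1$, functionals $(\varphi_i)_{i\in I}$ on $V$ with $|I|=\aleph_1$, and contractions $(M_\beta)_{\beta<\omega_1}$ on $V$, with the following properties.*

*(a) $\sum_i|\varphi_i(v)|\le\|v\|$ for all $v\in V$.*

*(b) Each $M_\beta$ has separable range, and every separable subspace of $V$ is fixed by some $M_\beta$.*

*(c) $|\varphi_i(M_\beta v)|\le|\varphi_i(v)|$ for all $i,\beta,v$.*

*(d) If $S$ is a projection on $V$ with separable range and $S(\ker\varphi_i)\subset\ker\varphi_i$ for all $i$, then $S=0$.*

*Proof.* For every nonzero limit ordinal $\delta<\omega_1$, choose a cofinal set $c_\delta\subset\delta$ of order type $\omega$. Let $\Sigma$ be the set of all nonempty initial segments of these sets, including the sets $c_\delta$ themselves. Write $\sigma\preceq\tau$ if $\sigma$ is an initial segment of $\tau$, possibly equal to $\tau$.

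Let $h(\sigma)$ be the least ordinal $\alpha$ with $\sigma\subset\alpha$. Thus $h(c_\delta)=\delta$, and $h(\sigma)=\max\sigma+1$ for finite $\sigma$. For each $\alpha<\omega_1$, only countably many $\sigma\in\Sigma$ satisfy $h(\sigma)\le\alpha$.

Let $\Omega$ be the disjoint union of $\Sigma$ and $\omega_1\times\{0,1,2,\dots\}$. For $\sigma\in\Sigma$, $\alpha<\omega_1$ and $s\in[0,1]$, define functionals on $V=\ell_1(\Omega)$ by
$$\chi_\sigma(v)=\sum_{\tau\succeq\sigma}v(\tau),\qquad \psi_{\alpha,s}(v)=\sum_{m\ge0}v(\alpha,m)s^m\qquad(0^0=1).$$
Let $\Phi$ consist of the following norm-one functionals:

1. $\psi_{\alpha,s}$, for $\alpha<\omega_1$ and rational $s\in[0,1]$;
2. $\chi_\sigma$, for $\sigma\in\Sigma$;
3. $\psi_{\alpha,0}+\psi_{\alpha+1,1}$, for $\alpha<\omega_1$;
4. $\chi_\sigma+\psi_{h(\sigma),1}$, for $\sigma\in\Sigma$.

*Property (a).* We split $\Phi$ into countably many classes, each consisting of disjointly supported elements of $\ell_\infty(\Omega)$. Classify type 1 by $s$, type 2 by the cardinality of $\sigma$, and type 3 by the parity of $\alpha$. Classify type 4 by the cardinality of $\sigma$ together with its position in a fixed enumeration of the countable set $h^{-1}(h(\sigma))$.

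Number the classes $r=1,2,\dots$ and multiply the members of the $r$-th class by $2^{-r}$. The resulting family $(\varphi_i)_{i\in I}$ satisfies (a). This rescaling does not affect (c) or (d), so we verify those for $\Phi$.

*Property (b).* With $e_\emptyset=0$, set
$$M_\beta e_\tau=e_{\tau\cap\beta}\quad(\tau\in\Sigma),\qquad
M_\beta e_{\alpha,m}=\begin{cases}e_{\alpha,m}&\alpha<\beta,\\ e_{\alpha,m+1}&\alpha=\beta,\\ 0&\alpha>\beta.\end{cases}$$
This is a contraction with separable range. Any countable set of unit vectors is fixed by $M_\beta$ for all large $\beta$.

*Property (c).* We have $\chi_\sigma M_\beta=\chi_\sigma$ if $h(\sigma)\le\beta$, and $\chi_\sigma M_\beta=0$ otherwise. Also, $\psi_{\alpha,s}M_\beta$ equals $\psi_{\alpha,s}$, $s\psi_{\alpha,s}$ or $0$, according as $\alpha<\beta$, $\alpha=\beta$ or $\alpha>\beta$.

Thus both summands of a functional of type 3 are preserved if $\alpha<\beta$, and both are annihilated otherwise. Both summands of a functional of type 4 are preserved if $h(\sigma)\le\beta$, and both are annihilated otherwise. So each $\varphi\in\Phi$ satisfies $\varphi M_\beta=t\varphi$ for some $t\in[0,1]$.

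*Property (d).* Let $S$ be as in (d). For each $\varphi\in\Phi$ there is a scalar $\lambda(\varphi)$ with $\varphi S=\lambda(\varphi)\varphi$. Since $S^2=S$, we have $\lambda(\varphi)\in\{0,1\}$.

Fix $\alpha$. The function $s\mapsto\psi_{\alpha,s}(Se_{\alpha,0})$ is continuous on $[0,1]$ and equals $\lambda(\psi_{\alpha,s})$ at rational $s$. It therefore takes values in $\{0,1\}$ and is constant. Call its value $\lambda_\alpha$.

If two linearly independent eigenvectors have a sum that is also an eigenvector, their eigenvalues agree. Applying this to $S^*$ and the functionals of types 3 and 4 gives
$$\lambda_{\alpha+1}=\lambda_\alpha,\qquad\lambda(\chi_\sigma)=\lambda_{h(\sigma)}.$$
Let $\delta$ be a nonzero limit ordinal, and let $\sigma_n$ consist of the first $n$ elements of $c_\delta$. The supports of the $\chi_{\sigma_n}$ decrease to the singleton $\{c_\delta\}$. Hence
$$\lambda_{h(\sigma_n)}=\chi_{\sigma_n}(Se_{c_\delta})\longrightarrow\chi_{c_\delta}(Se_{c_\delta})=\lambda_\delta .$$
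As $h(\sigma_n)<\delta$, transfinite induction shows that all the $\lambda_\alpha$ are equal.

The range of $S$ is supported on a countable subset of $\Omega$, so $\lambda_\alpha=0$ for large $\alpha$. Consequently $\varphi S=0$ for every $\varphi\in\Phi$.

It remains to note that $\Phi$ separates the points of $V$. The functionals of type 1 determine the coefficients $v(\alpha,m)$, by uniqueness of power series. Moreover $v(c_\delta)=\chi_{c_\delta}(v)$. For finite $\sigma$ we have $v(\sigma)=\chi_\sigma(v)-\sum_{\sigma'}\chi_{\sigma'}(v)$, where $\sigma'$ ranges over the immediate successors of $\sigma$ in $(\Sigma,\preceq)$. So $S=0$. ∎

### 6.2. The space $\mathfrak X$

Keep the objects of Proposition 6.1. Let $I_*=I\cup\{*\}$, and define seminorms on $V$ by $|v|_*=\|v\|$ and $|v|_i=|\varphi_i(v)|$ for $i\in I$. By (a),
$$|v|_i\le\|v\|\quad(i\in I_*),\qquad\sum_{i\in I_*}|v|_i^2\le2\|v\|^2. \tag{3}$$

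Let $\Lambda=\{2^{2^r}:r\ge0\}$. The successor of $n$ in $\Lambda$ is $n^2\ge2n$. Hence $\sum_{m\in\Lambda}1/m\le1$, and for $n\in\Lambda$,
$$\sum_{m\in\Lambda\setminus\{n\}}\frac{\min(m,n)^2}{m}=\sum_{m\in\Lambda,\,m<n}m+\sum_{m\in\Lambda,\,m>n}\frac{n^2}{m}\le2\sqrt n+2\le4\sqrt n. \tag{4}$$
Since $|I_*|\le2^{\aleph_0}$, we can choose infinite sets $\Lambda_i\subset\Lambda$, $i\in I_*$, with pairwise finite intersections.

For a sequence $x=(x_k)_{k\ge1}$ in $V$, put
$$\operatorname{var}_{i,n}(x)=\sup_{k_0\le k_1\le\dots\le k_n}\ \sum_{b=1}^n|x_{k_b}-x_{k_{b-1}}|_i,\qquad
\|x\|_J^2=\sum_{i\in I_*}\sum_{n\in\Lambda_i}\frac{\operatorname{var}_{i,n}(x)^2}{n}.$$
Let $c_0(V)$ be the space of norm-null sequences in $V$, and define
$$\mathfrak X=\{x\in c_0(V):\|x\|_J<\infty\},$$
with the norm $\|\cdot\|_J$.

For $x\in c_0(V)$ we have $\|x\|_\infty\le\operatorname{var}_{*,n}(x)$ and $\operatorname{var}_{i,n}(x)\le2n\|x\|_\infty$. In particular the inclusion $\mathfrak X\to c_0(V)$ is bounded. The function $\|\cdot\|_J$ is lower semicontinuous under coordinatewise weak convergence. It follows that $\mathfrak X$ is complete.

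For countable $A\subset\Omega$, put $\mathfrak X_A=\mathfrak X\cap c_0(\ell_1(A))$. Every separable subspace of $\mathfrak X$ lies in some $\mathfrak X_A$.

**Lemma 6.2.**

*(i) Each $\mathfrak X_A$ is separable.*

*(ii) A bounded sequence in $\mathfrak X$ is weakly Cauchy if and only if it is coordinatewise weakly Cauchy. It converges weakly to $x\in\mathfrak X$ if and only if it does so coordinatewise.*

*(iii) Every sequence $\xi=(\xi_k)$ in $V$ with $\|\xi\|_J<\infty$ converges in norm.*

*Proof.* For $n\in\Lambda_i$, let $Y_{i,n}$ be the Hausdorff completion of $c_0(V)$ under the seminorm $n^{-1/2}\operatorname{var}_{i,n}$. The canonical maps $c_0(V)\to Y_{i,n}$ are bounded. Together they embed $\mathfrak X$ isometrically in the $\ell_2$-sum of the $Y_{i,n}$.

(i) By (3), only countably many of the seminorms $|\cdot|_i$ are nonzero on $\ell_1(A)$. The image of $c_0(\ell_1(A))$ in each $Y_{i,n}$ is separable. So $\mathfrak X_A$ embeds in a countable $\ell_2$-sum of separable spaces.

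(ii) Each functional on $\mathfrak X$ extends to the $\ell_2$-sum. It is therefore a norm limit of functionals involving only finitely many summands. These are restrictions of elements of $c_0(V)^*=\ell_1(V^*)$. Hence the functionals $x\mapsto f(x_k)$, with $f\in V^*$ and $k\in\mathbb N$, span a norm-dense subspace of $\mathfrak X^*$. This gives (ii).

(iii) If $\xi$ is not Cauchy, there is $\varepsilon>0$ such that for each $k$ some $k'>k$ satisfies $\|\xi_{k'}-\xi_k\|\ge\varepsilon$. Then $\operatorname{var}_{*,n}(\xi)\ge\varepsilon n$ for all $n$. But $\operatorname{var}_{*,n}(\xi)\le\sqrt n\,\|\xi\|_J$ for all $n$ in the infinite set $\Lambda_*$, a contradiction. ∎

### 6.3. The operator induced on $V$

Let $(x^j)_j$ be a weakly Cauchy sequence in $\mathfrak X$. As $V$ is weakly sequentially complete, the weak limits $\xi_k=\lim_jx^j_k$ exist in $V$. Lower semicontinuity gives $\|\xi\|_J<\infty$. By Lemma 6.2(iii), we may define
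$$\operatorname{Lim}(x^j)=\lim_k\xi_k\in V.$$
This depends linearly on the sequence, and its norm is at most $\sup_j\|x^j\|_\infty$. It vanishes exactly when $\xi\in\mathfrak X$. So Lemma 6.2(ii) gives
$$\operatorname{Lim}(x^j)=0\iff(x^j)\text{ converges weakly in }\mathfrak X. \tag{5}$$

For $v\in V$, let $s_j(v)=(v,\dots,v,0,0,\dots)$, with $j$ copies of $v$. Then $\operatorname{var}_{i,n}(s_j(v))=|v|_i$, so $\|s_j(v)\|_J\le\sqrt2\|v\|$ by (3). The sequence $(s_j(v))_j$ is weakly Cauchy, and $\operatorname{Lim}(s_j(v))=v$.

For an operator $T$ on $\mathfrak X$, define a bounded operator $\widehat T$ on $V$ by
$$\widehat Tv=\operatorname{Lim}(Ts_j(v)).$$

**Lemma 6.3.** *For all operators $T,T'$ on $\mathfrak X$, we have $\widehat{T'T}=\widehat{T'}\,\widehat T$.*

*Proof.* By (5), the sequence $Ts_j(v)-s_j(\widehat Tv)$ converges weakly in $\mathfrak X$. So does its image under $T'$. Applying (5) to that image gives $\widehat{T'T}v-\widehat{T'}\widehat Tv=0$. ∎

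**Lemma 6.4.** *For every operator $T$ on $\mathfrak X$ and every $i\in I$, we have $\widehat T(\ker\varphi_i)\subset\ker\varphi_i$.*

*Proof.* Suppose that $\varphi_i(v)=0$ and $\varphi_i(\widehat Tv)=1$. Put $y(j,k)=\varphi_i\big((Ts_j(v))_k\big)$ and $\eta_k=\lim_jy(j,k)$. Then
$$\lim_ky(j,k)=0\ \text{ for every }j,\qquad\lim_k\eta_k=1.$$

Fix $n\in\Lambda_i$. Choose $k_0$ with $|\eta_k-1|<1/(4n)$ for all $k\ge k_0$. Then choose successively $k_0<j_1<k_1<\dots<j_n<k_n$ so that
$$|y(j_a,k_b)-1|<\frac1{4n}\quad(b<a),\qquad|y(j_a,k_b)|<\frac1{4n}\quad(b\ge a).$$
Set
$$z_n=\sum_{a=1}^n(-1)^as_{j_a}(v).$$
For $0\le b\le n$, the number $\varphi_i((Tz_n)_{k_b})$ is within $1/4$ of $\sum_{b<a\le n}(-1)^a$. Consecutive ones therefore differ by at least $1/2$. Hence $\operatorname{var}_{i,n}(Tz_n)\ge n/2$, and
$$\|Tz_n\|_J^2\ge n/4. \tag{6}$$

On the other hand, $n$ is even, so the sequence $z_n$ takes only the values $0$ and $v$. It changes value $n$ times. Thus $\operatorname{var}_{l,m}(z_n)\le\min(m,n)|v|_l$ for all $l\in I_*$ and all $m$. By (3) and (4),
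$$\frac{\|z_n\|_J^2}{n}\le\frac{8\|v\|^2}{\sqrt n}+\sum_{l\in I_*}1_{\Lambda_l}(n)\,|v|_l^2 .$$

Let $n\to\infty$ within $\Lambda_i$. The term with $l=i$ is zero because $\varphi_i(v)=0$. Each term with $l\ne i$ is eventually zero because $\Lambda_l\cap\Lambda_i$ is finite. By (3) and dominated convergence, the sum tends to $0$. So $\|z_n\|_J^2/n\to0$. Together with (6), this contradicts the boundedness of $T$. ∎

### 6.4. Conclusion

*The space $\mathfrak X$ has the SEP, witnessed by contractions.* By Proposition 6.1, $|M_\beta v|_i\le|v|_i$ for all $i\in I_*$. Hence $T_\beta x=(M_\beta x_k)_k$ defines a contraction on $\mathfrak X$. Its range lies in some $\mathfrak X_A$, and so is separable by Lemma 6.2(i). By Proposition 6.1(b), every $\mathfrak X_A$ is fixed by some $T_\beta$.

*The space $\mathfrak X$ fails the SCP.* Let $P$ be a projection on $\mathfrak X$ with separable range, say $P\mathfrak X\subset\mathfrak X_A$. Then $\widehat PV\subset\ell_1(A)$. By Lemma 6.3, $\widehat P$ is a projection, and by Lemma 6.4 it preserves each $\ker\varphi_i$. Proposition 6.1(d) gives $\widehat P=0$.

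Now fix $v\ne0$ in $V$. If $P$ fixed all the vectors $s_j(v)$, we would have $\widehat Pv=v\neq0$. So the separable space $\overline{\operatorname{span}}\{s_j(v):j\ge1\}$ lies in no separable complemented subspace of $\mathfrak X$.

Finally, $\Omega$ is an increasing union of $\aleph_1$ countable sets, so $\mathfrak X$ is a union of $\aleph_1$ separable subspaces. It is nonseparable because it fails the SCP. Hence its density is $\aleph_1$. By Section 5 and Remark 5.1, there is a Banach space $U$ such that $\mathfrak X\oplus_1U$ has density $\aleph_1$ and the SCP. The space $\mathfrak X$ is $1$-complemented in it. ∎

These results do not decide whether the SEP and the SCP coincide for subspaces of $\ell_1(\Gamma)$.
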